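# Binding threshold, energy and shape of a self-bound dipolar matter-wave droplet: exact asymptotic laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact asymptotic laws for a trapless dipolar droplet stabilized by a three-body repulsion or by the Lee–Huang–Yang (LHY) term. As the scattering length $a$ approaches the dipolar length $a_{\rm dd}$, the number of atoms needed for binding diverges as $b^{-5/2}\sqrt{\ln(a_{\rm dd}/b)}$ in the three-body model and as $b^{-3}\sqrt{\ln(a_{\rm dd}/b)}$ in the LHY model, where $b=a_{\rm dd}-a$. We identify the prefactors, which answers a question of Triay. For a large number $N$ of atoms, the energy exceeds its bulk value by an explicit constant times $N^{5/7}(\ln N)^{1/7}$. The reduced one-dimensional density tends to that of a stretched cycloid of revolution, and this profile is dynamically stable. The laws follow from matching upper and lower bounds on the three-dimensional Gross–Pitaevskii energy, with no ansatz and no assumption of symmetry.

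## 1. Introduction

A three-dimensional (3D) Bose–Einstein condensate cannot be held together by two-body attraction alone, because it either spreads or collapses. A repulsion of higher order in the density can stop the collapse and leave a self-bound droplet. This repulsion may come from three-body forces [1] or from the LHY correction [2]. Self-bound droplets of magnetic atoms have been observed [3] and are usually described by an extended Gross–Pitaevskii (GP) equation [4].

Adhikari [5] used a Gaussian ansatz and numerical simulation to show that a small three-body repulsion supports a dipolar droplet for $a<a_{\rm dd}$ above a critical number of atoms. Luo and Stylianou [6] and, for the LHY model, Triay [7] proved that ground states exist above a critical number $N_c$ and not below it. Both works give bounds on $N_c$. Triay's bounds are proportional to $(a_{\rm dd}/a-1)^{-5/2}$, and he asked for the exact asymptotics as $a_{\rm dd}/a$ tends to $1$ or to infinity.

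For large droplets, Pal, Baillie and Blakie [8] studied an infinitely long filament and the thermodynamic limit. A large nondipolar droplet is a ball with a thin surface layer [9], but dipolar forces elongate it. The closest rigorous results concern a magnetic domain with a sharp boundary. Knüpfer and Nolte [10] showed that its energy scales as $V^{5/7}(\ln V)^{1/7}$ with the volume $V$. Knüpfer and Stantejsky [11] derived a one-dimensional (1D) limit functional and gave its minimizer in implicit form, assuming that the rescaled domains stay in a bounded region. Related 1D problems occur for needle domains [12] and slender drops [13].

In this Letter we determine the asymptotics of $N_c$, and the energy and axial profile of a large droplet, for the full GP functional. The large-droplet limit leads to the same 1D functional as in [11]. Here, however, the fluid is compressible, its surface is diffuse, and no confinement is assumed. Both results rest on one new inequality, which bounds the 3D energy per atom from below by a 1D expression. Its proof adapts the decomposition of the Coulomb kernel due to Fefferman and de la Llave [14] and the sliding localization of Conlon, Lieb and Yau [15].

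## 2. Mean-field model

We set $\hbar$ and the atomic mass to one and normalize $\int|\psi|^2d\mathbf r=N$. For dipoles polarized along $z$, the energy is

$$E=\int\Big[\tfrac12|\nabla\psi|^2+2\pi a|\psi|^4+G|\psi|^{2p}+\tfrac32a_{\rm dd}|\psi|^2\,(U_{\rm dd}*|\psi|^2)\Big]d\mathbf r,\tag{1}$$

with $U_{\rm dd}=(1-3z^2/|\mathbf r|^2)/|\mathbf r|^3$, $G>0$ and $2<p\le3$. The three-body model of [5] has $p=3$ and $G=K_3/6$. The LHY model has $p=5/2$. We assume $a_{\rm dd}>0$ and $b=a_{\rm dd}-a>0$.

Write $\mathbf r=(\boldsymbol\rho,z)$, with conjugate wave vector $(\mathbf k,q)$. A hat denotes the full Fourier transform, and a tilde the transform in $\boldsymbol\rho$ alone. Then $\hat U_{\rm dd}=4\pi[q^2/(k^2+q^2)-1/3]$. Define

$$\alpha=\frac{p-1}{p-2},\quad n_0^{p-2}=\frac{2\pi b}{(p-1)G},\quad e_0=\frac{2\pi bn_0}{\alpha},\quad \xi=\frac1{\sqrt{2e_0}},\quad N_0=n_0\xi^3,\quad \gamma=\frac{3\alpha a_{\rm dd}}{b}.\tag{2}$$

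Put $\psi=\sqrt{n_0}\,u(\mathbf r/\xi)$, $n=|u|^2$ and $M=\int n=N/N_0$. The energy becomes

$$E=e_0N_0\,(F[u]-M),\qquad F[u]=T+\int V(n)\,d\mathbf r+\gamma D,\tag{3}$$

$$T=\int|\nabla u|^2d\mathbf r,\qquad D=\int\frac{q^2\,|\hat n|^2}{k^2+q^2}\,\frac{d\mathbf k\,dq}{(2\pi)^3}.$$

Here $V(n)=nh(n)$ and $h(n)=1-\alpha n+(\alpha-1)n^{p-1}$. The function $h$ is convex and nonnegative, and it vanishes only at $n=1$. For $p=3$ we have

$$V=n(1-n)^2,\qquad e_0=\frac{6\pi^2b^2}{K_3},\qquad N_0=\frac{\sqrt{K_3}}{4\sqrt3\,\pi^2b^2}.$$

Let $f(M)$ be the infimum of $F$ over $u\in H^1(\mathbb R^3)$ with $\int n=M$. Since $F[|u|]\le F[u]$, we may take $u\ge0$ in all estimates. Spreading a state at fixed $M$ gives $f(M)\le M$. The dilated state $u(\mathbf r/\eta)$ has norm $\eta^3M$ and energy

$$F[u(\cdot/\eta)]=\eta^3F[u]-(\eta^3-\eta)T.\tag{4}$$

Hence $f(M)/M$ is nonincreasing. The binding threshold is $M_c(\gamma)=\inf\{M:f(M)<M\}$, and $N_c=N_0M_c$. It is proved in [6] that $0<M_c<\infty$, that a minimizer exists for $M>M_c$, and that none exists for $M<M_c$. Metastable droplets of positive energy are not counted in this definition.

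We shall need the energy per unit length of a uniform filament with line density $t$ (compare [8]):

$$W(t)=\inf\Big\{\int\big[|\nabla v|^2+V(v^2)\big]d\boldsymbol\rho\ :\ \int v^2d\boldsymbol\rho=t\Big\}.\tag{5}$$

With $v=v_1(\boldsymbol\rho/\sqrt t)$ and $\int v_1^2=1$, the integral equals $\int|\nabla v_1|^2+t\int V(v_1^2)$. As an infimum of such affine functions, $W$ is concave and nondecreasing. Spreading gives $W(t)\le t$.

Weinstein's inequality [16] in two dimensions reads $\int v^4\le(2/N_T)\int v^2\int|\nabla v|^2$, where $N_T=11.70\ldots$ is the Townes norm. It implies

$$W(t)=t\qquad\text{for }t\le t_T\equiv N_T/(2\alpha).\tag{6}$$

For large $t$ the filament energy is a surface energy:

$$W(t)\simeq2\sigma\sqrt{\pi t},\qquad \sigma=2\int_0^1\sqrt{V(v^2)}\,dv.\tag{7}$$

Throughout, $\simeq$ means that the ratio tends to one. The surface tension is $\sigma=1/2$ for $p=3$ and $\sigma=6(1+\sqrt3)/35$ for $p=5/2$.

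Equation (7) follows from the standard argument for diffuse interfaces [17]. Fix $\delta>0$. Let the wall profile $\omega$ vanish for negative argument, solve $\omega'=\sqrt{V(\omega^2)}+\delta$ until it reaches $1$, and equal $1$ afterwards. The wall has finite width, and

$$\int[\omega'^2+V(\omega^2)]\le2\int\omega'^2=\sigma+2\delta.\tag{8}$$

The states $v=\omega(X-\rho)$ with large radius $X$ give the upper bound in (7).

Conversely, let $v\ge0$ have energy $O(\sqrt t)$. Since $h(v^2)$ has a positive lower bound where $|v-1|\ge\delta$, that region carries a norm $O(\sqrt t)$. The set $\{v>1-\delta\}$ therefore has area at least $\mathcal A=[t-O(\sqrt t)]/(1+\delta)^2$. We use $|\nabla v|^2+V\ge2\sqrt V|\nabla v|$, the coarea formula and the isoperimetric inequality. They bound the energy below by $4\sqrt{\pi\mathcal A}\int_0^{1-\delta}\sqrt{V(v^2)}\,dv$. Letting $\delta\to0$ proves (7).

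Finally, with $(\cdot)_+$ denoting the positive part, define

$$I(\nu)=4\int_0^\infty[W(t)-\nu t]_+^{1/2}dt,\qquad \Gamma=\inf_{0<\nu<1}\frac{I(\nu)}{1-\nu}.\tag{9}$$

The number $\Gamma$ depends only on $p$. It is finite by (7), and (6) gives $\Gamma\ge\frac83t_T^{3/2}>0$.

## 3. Analytic results

**Result A (binding threshold).** Let $L_\gamma=\sqrt{\gamma\ln\gamma/(4\pi)}$. As $\gamma\to\infty$, for every fixed $x>0$,

$$M_c\simeq\Gamma L_\gamma,\qquad \frac{f(xL_\gamma)}{L_\gamma}\to\Phi(x)\equiv\min_{0<\nu\le1}[I(\nu)+\nu x].\tag{10}$$

In the original variables, as $a\to a_{\rm dd}$ from below,

$$N_c\simeq\frac{\Gamma}{4\sqrt2\,\pi^{5/2}}\frac{\sqrt{K_3a_{\rm dd}\ln(a_{\rm dd}/b)}}{b^{5/2}}\qquad(p=3),\tag{11}$$

$$N_c\simeq\frac{27\sqrt3\,\Gamma}{64\pi^3}\frac{G\sqrt{a_{\rm dd}\ln(a_{\rm dd}/b)}}{b^{3}}\qquad(p=5/2).\tag{12}$$

For $p=3$ the constant satisfies $58<\Gamma<83$.

**Result B (large droplets).** Fix $\gamma>0$, and define a radius $R$ and a half-length $L$ by

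$$R^7=\frac{448\,\sigma M^2}{25\pi^4\gamma\ln M},\qquad L=\frac{4M}{5\pi R^2}.\tag{13}$$

As $M\to\infty$,

$$f(M)\simeq\frac{14\sigma M}{5R}=\frac{14}5\Big(\frac{25\pi^4}{448}\Big)^{1/7}\sigma^{6/7}(\gamma\ln M)^{1/7}M^{5/7}.\tag{14}$$

Let $Y(\zeta)$ be the cycloid

$$\zeta=\frac{\theta+\sin\theta}{\pi},\qquad Y=\frac{1+\cos\theta}2,\qquad|\theta|\le\pi,\tag{15}$$

with $Y=0$ for $|\zeta|>1$. Take any states of norm $M$ with $F\le[1+o(1)]\,14\sigma M/(5R)$, for instance the ground states. After a shift in $z$, their reduced densities $\rho_{\rm 1D}(z)=\int n\,d\boldsymbol\rho$ satisfy

$$\frac1M\int\big|\rho_{\rm 1D}(z)-\pi R^2Y^2(z/L)\big|\,dz\to0.\tag{16}$$

Moreover, for each fixed $\delta>0$, all but a vanishing fraction of the atoms lie where $|n-1|<\delta$ and inside a single cylinder of radius $RM^\delta$ parallel to $z$.

We first prove three estimates that hold for all parameter values, and then take the two limits.

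*Reduction to one dimension.* Choose $2\le r_1<r_2$. Put $\Lambda=\ln(r_2/r_1)$, $\kappa=\gamma\Lambda/(2\pi)$, $\ell=r_2/2$, and

$$\mathcal G[\lambda]=\int W(\lambda)\,dz+\kappa\int\frac{q^2|\hat\lambda(q)|^2}{1+\ell^2q^2}\frac{dq}{2\pi}.\tag{17}$$

We claim that for every state $u$ there is a square-integrable function $\lambda$, with $0\le\lambda\le\rho_{\rm 1D}$ and $m=\int\lambda\,dz>0$, such that

$$\frac{F[u]}M\ge\frac{\mathcal G[\lambda]}m-\frac{16}{r_1}.\tag{18}$$

To prove this, let $\chi(\boldsymbol\rho)=\min\{1,r_1(1-\rho)_+\}$ and $A=\int\chi^2$, so that $\pi/4\le A\le\pi$. The ring where $0<\chi<1$ has area at most $2\pi/r_1$, and $\int|\nabla\chi|^2\le2\pi r_1$. For a cylindrical window with centre $\mathbf c\in\mathbb R^2$ and radius $r\in[r_1,r_2]$, define

$$\chi_{r,\mathbf c}=\chi\Big(\frac{\boldsymbol\rho-\mathbf c}r\Big),\qquad\lambda_{r,\mathbf c}(z)=\int\chi_{r,\mathbf c}^2\,n\,d\boldsymbol\rho,\qquad d\Omega=\frac{dr\,d\mathbf c}{\Lambda Ar^3}.$$

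At every point $\int\chi_{r,\mathbf c}^2d\Omega=1$. The norms $m_{r,\mathbf c}=\int\lambda_{r,\mathbf c}\,dz$ thus satisfy $\int m_{r,\mathbf c}\,d\Omega=M$.

At each $z$, use $\chi_{r,\mathbf c}u$ as a trial function in (5). The cross term in its kinetic energy vanishes on integration over $\mathbf c$. The term containing $|\nabla\chi_{r,\mathbf c}|^2$ contributes at most $2\pi r_1M/(Ar_1^2)\le8M/r_1$ in total.

Convexity of $h$ gives $V(\chi^2n)\le\chi^2V(n)+n$. The last term is needed only on the ring, where it contributes at most another $8M/r_1$. Therefore

$$\int d\Omega\int W(\lambda_{r,\mathbf c})\,dz\le T+\int V(n)\,d\mathbf r+\frac{16M}{r_1}.\tag{19}$$

As a function of $\mathbf c$, $\lambda_{r,\mathbf c}$ is a convolution. By Plancherel's identity, the integral over $d\Omega$ of the second term in (17) equals

$$\gamma\int\frac{S(k)\,q^2|\hat n|^2}{1+\ell^2q^2}\frac{d\mathbf k\,dq}{(2\pi)^3},\qquad S(k)=\frac1{2\pi A}\int_{r_1}^{r_2}\big|\widehat{\chi^2}(rk)\big|^2r\,dr.\tag{20}$$

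Extending the last integral to $(0,\infty)$ and using Plancherel's identity again gives $k^2S\le A^{-1}\int\chi^4\le1$. The bound $|\widehat{\chi^2}|\le A$ gives $S\le\ell^2$. Hence $(k^2+q^2)S\le1+\ell^2q^2$, and (20) is at most $\gamma D$. Adding (19), we obtain

$$\int\mathcal G[\lambda_{r,\mathbf c}]\,d\Omega\le\Big(\frac FM+\frac{16}{r_1}\Big)\int m_{r,\mathbf c}\,d\Omega.\tag{21}$$

Some window with $m_{r,\mathbf c}>0$ must therefore satisfy (18).

*The one-dimensional bound.* Let $w\le W$ be concave and nondecreasing, with $w(0)=0$ and $0<w(t)\le st$ for $t>0$. Introduce the smoothed density $\mu=(2\ell)^{-1}e^{-|z|/\ell}*\lambda$. It is nonnegative, belongs to $H^1$, and has integral $m$. Since $\hat\mu=\hat\lambda/(1+\ell^2q^2)$,

$$\mathcal G[\lambda]=\int\big[W(\lambda)+\kappa\mu'^2+K(\lambda-\mu)^2\big]dz,\qquad K=\kappa/\ell^2.\tag{22}$$

Define

$$\tau=\frac s{4K},\quad\epsilon=s\tau,\quad H=\max\mu+\tau,\quad\nu=\frac{w(H)}H,\quad g(t)=w(t)-\nu t.\tag{23}$$

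Then $0<\nu\le s$ and $|g'|\le s$. The function $g$ is nonnegative on $[0,H]$ and nonpositive beyond $H$. At every $z$,

$$g(\lambda)+K(\lambda-\mu)^2\ge g(\mu)-s|\lambda-\mu|+K(\lambda-\mu)^2\ge g(\mu)-\epsilon.$$

The left side is also nonnegative. This is clear for $\lambda\le H$. For $\lambda>H$ it follows from

$$K(\lambda-\mu)^2\ge K(\lambda-H+\tau)^2\ge4K\tau(\lambda-H)=s(\lambda-H)\ge-g(\lambda).$$

Consequently,

$$\mathcal G[\lambda]\ge\nu m+\int\big\{\kappa\mu'^2+[g(\mu)-\epsilon]_+\big\}dz\ge\nu m+\sqrt\kappa\,I_\epsilon(\nu),\tag{24}$$

$$I_\epsilon(\nu)=4\int_0^\infty[w(t)-\nu t-\epsilon]_+^{1/2}dt.$$

For the last step, bound the integrand below by $2\sqrt\kappa\,|\mu'|\,[g(\mu)-\epsilon]_+^{1/2}$. The function $\mu$ rises from $0$ to $H-\tau$ and returns to $0$, while $g(t)\le\epsilon$ for $t\ge H-\tau$.

*An upper bound on the dipolar energy.* For any length $L$, bound $q^2/(k^2+q^2)$ by $1$ when $k<1/L$ and by $q^2/k^2$ otherwise. Since $|\tilde n|\le\rho_{\rm 1D}$,

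$$D\le\frac1{4\pi L^2}\int\rho_{\rm 1D}^2\,dz+\int_{k>1/L}\frac{d\mathbf k}{(2\pi k)^2}\int|\partial_z\tilde n|^2dz.\tag{25}$$

*Result A: trial state.* For $0<\nu<1$, the concave function $g=W-\nu t$ has a unique positive zero $H$, which depends continuously on $\nu$. Its maximum satisfies $g_{\max}\ge(1-\nu)t_T$ by (6). Its graph lies above the triangle with base $[0,H]$ and apex at that maximum. This gives

$$I(\nu)\ge\tfrac83H\sqrt{g_{\max}}.\tag{26}$$

The triangle bound and dominated convergence also show that $\mathcal M(\nu)=2\int_0^Ht\,g^{-1/2}dt$ is finite and continuous. Exchanging integrations gives $I(\nu)=\int_\nu^1\mathcal M$, so $I'=-\mathcal M$. Also $I(1)=0$, and $I\to\infty$ as $\nu\to0$.

For $x\le\Gamma$ we have $\Phi(x)=x$, and the required upper bound is simply $f\le M$. For $x>\Gamma$ we have $\Phi(x)<x$. The minimum in (10) is then attained at some $\nu<1$, where $\mathcal M(\nu)=x$.

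With this $\nu$, define an even, compactly supported profile $\lambda(\zeta)$ by $|\zeta|=\int_\lambda^Hg^{-1/2}dt$. It satisfies $\lambda'^2=g(\lambda)$, and therefore

$$\int\lambda\,d\zeta=x,\qquad\int[\lambda'^2+W(\lambda)]\,d\zeta=I(\nu)+\nu x=\Phi(x).\tag{27}$$

Since $g(t)\le t$, the function $\sqrt\lambda$ is Lipschitz.

Fix $\delta>0$. By continuity and compactness, the support of $\lambda$ splits into finitely many intervals with the following property. On each interval there is one normalized, nonnegative $\varphi\in C_c^\infty(\mathbb R^2)$ such that $\sqrt{\lambda(\zeta)}\,\varphi$ comes within $\delta$ of the infimum (5).

Join consecutive profiles by linear interpolation followed by normalization. The transverse energy remains bounded along these joins, so we can make them short enough to cost less than $\delta$ in total. We obtain a compactly supported Lipschitz function $U(\boldsymbol\rho,\zeta)$, independent of $\gamma$, with $\int U^2d\boldsymbol\rho=\lambda(\zeta)$.

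The state $u=U(\boldsymbol\rho,z/L_\gamma)$ has norm $xL_\gamma$, and

$$T+\int V(n)\,d\mathbf r\le L_\gamma\Big[\int W(\lambda)\,d\zeta+O(\delta)\Big]+O(1/L_\gamma).$$

Apply (25) with $L=L_\gamma$. For $k<1$ we have $\int|\partial_z\tilde n|^2dz=L_\gamma^{-1}[\int\lambda'^2d\zeta+O(k)]$. The region $k>1$ contributes $O(1/L_\gamma)$ by Plancherel's identity, and the first term of (25) is of the same order. Thus

$$\frac{\gamma D}{L_\gamma}\le\frac{\gamma\ln L_\gamma}{2\pi L_\gamma^2}\int\lambda'^2d\zeta+O\Big(\frac\gamma{L_\gamma^2}\Big)\to\int\lambda'^2d\zeta.$$

Letting $\gamma\to\infty$ and then $\delta\to0$ gives $\limsup f(xL_\gamma)/L_\gamma\le\Phi(x)$. In particular, $\limsup M_c/L_\gamma\le\Gamma$.

*Result A: lower bound.* In (18) and (24) take $w=W$, $s=1$, $r_1=\ln^2\gamma$ and $r_2=\sqrt\gamma/\ln^2\gamma$. Then $\kappa\simeq L_\gamma^2$ and $\epsilon=O(\ln^{-5}\gamma)$.

If $1-\nu\le\ln^{-2}\gamma$, then (24) gives $\mathcal G/m\ge1-\ln^{-2}\gamma$. Otherwise $g_{\max}\ge t_T\ln^{-2}\gamma$, and (26) gives, uniformly in $\nu$,

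$$I_\epsilon\ge I-4H\sqrt\epsilon\ge\Big(1-\tfrac32\sqrt{\epsilon/g_{\max}}\Big)I=[1-o(1)]\,I.$$

Since $m\le M$, both cases yield, for $M=xL_\gamma$,

$$\frac{f(M)}M\ge\min_{0<\nu\le1}\Big\{\nu+[1-o(1)]\frac{I(\nu)}x\Big\}-\frac{17}{\ln^2\gamma}.\tag{28}$$

This proves the second statement in (10). For $x<\Gamma$ and large $\gamma$, the minimum in (28) equals $1$.

It remains to exclude a very weakly bound state hidden in the error term. We do so with the inequality

$$\int n^2d\mathbf r\le(1+\beta^{-2})D+C\beta\,T^{3/2}M^{1/2}\qquad(\beta>0).\tag{29}$$

Here and below, $C$ and $c$ denote positive constants depending at most on $p$.

To prove (29), write $\int n^2$ in Fourier space. The region $|q|\ge\beta k$ gives the first term. In the remaining region use $|\hat n|\le\int|\tilde n|\,dz$, integrate over $q$, and apply Minkowski's inequality. The result is at most

$$C\beta\Big[\int dz\Big(\int k\,|\tilde n|^2d\mathbf k\Big)^{1/2}\Big]^2.$$

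At fixed $z$, the two-dimensional Hardy–Littlewood–Sobolev [18], Hölder and Weinstein inequalities give, in turn,

$$\int k\,|\tilde n|^2d\mathbf k\le C\|\nabla_\rho n\|_{4/3}^2\le C\|\nabla_\rho u\|_2^2\|u\|_4^2\le C\|\nabla_\rho u\|_2^3\|u\|_2.$$

Hölder's inequality in $z$ now yields (29).

Suppose that $F[u]<M=xL_\gamma$ with $x<\Gamma$. By (3), $T+\gamma D<\alpha\int n^2$. Choose $1+\beta^{-2}=\gamma/(2\alpha)$, so that the first term in (29) is less than $\frac12\int n^2$. Then $T\le C\gamma^{-1/2}T^{3/2}M^{1/2}$, which means

$$\frac TM\ge\frac{c\gamma}{M^2}=\frac{4\pi c}{x^2\ln\gamma}.$$

Fix $\eta>1$ with $\eta^3x<\Gamma$. By (4),

$$\frac{f(\eta^3M)}{\eta^3M}<1-(1-\eta^{-2})\frac{4\pi c}{x^2\ln\gamma}.$$

For large $\gamma$ this contradicts (28), whose error is only $17/\ln^2\gamma$. Hence $\liminf M_c/L_\gamma\ge\Gamma$, and (10) is proved. Substituting (2) gives (11) and (12).

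Equation (12) answers Triay's question for $a_{\rm dd}/a\to1$. It also shows that the upper bound proportional to $(a_{\rm dd}/a-1)^{-5/2}$ stated in the preprint [7] cannot hold in this limit. The Gaussian expression behind that bound contains the ratio of length to width as a factor, and this ratio must diverge.

The opposite limit is elementary. As $a_{\rm dd}/a\to+\infty$, $\gamma$ decreases to $3\alpha$. The function $M_c(\gamma)$ is nondecreasing, and a strict inequality $F[u]<M$ survives a small increase of $\gamma$. Thus $N_c\simeq N_0M_c(3\alpha)$.

*The constant $\Gamma$ for $p=3$.* Write $w_{B,t_0}(t)=t-Bt(1-t_0/t)_+^2$, and let $Q=\int v^4$. Weinstein's inequality and $\int v^6\ge Q^2/t$ bound the energy in (5) below by $t-2(1-t_T/t)Q+Q^2/t$. A Gaussian of width $d$ has energy $t-(t^2/\pi-t)/d^2+t^3/(3\pi^2d^4)$. Minimizing over $Q$ and over $d$ gives

$$w_{1,t_T}\le W\le w_{3/4,\pi}.$$

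Insert $w_{B,t_0}$ in (9), with $1-\nu=By^2$. The integral is finite only for $y<1$. The substitution $1-t_0/t=y\sin\theta$ for $t>t_0$ gives

$$\frac I{1-\nu}=\frac{4t_0^{3/2}}{\sqrt B}\Big[\frac2{3y}+\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{(1-y\sin\theta)^{5/2}}\Big].$$

The last integral is a power series $\sum c_jy^j$, with $c_0=\pi/4$, $c_1=5/6$ and

$$\frac{c_{j+2}}{c_j}=\frac{(j+3)^2-1/4}{(j+3)^2-1}>1.$$

Stirling's formula gives $c_j\to2\sqrt2/3$, so $\pi/4\le c_j\le2\sqrt2/3$ for all $j$. The minimum over $y$ of $2/(3y)+c/(1-y)$ is $(\sqrt{2/3}+\sqrt c)^2$. With $t_T>2.925$, these bounds give $58<\Gamma<83$.

*Result B: trial state.* From (15), the function $P=Y^2$ satisfies

$$P'^2=\pi^2(\sqrt P-P),\quad\int Y=\frac32,\quad\int P=\frac54,\quad\int P'^2=\frac{\pi^2}4,\quad\int YY'^2=\frac{\pi^2}8.\tag{30}$$

Put $\mathcal E=2\pi\sigma RL$. The definitions (13) imply

$$\ln\frac LR\simeq\frac{\ln M}7,\qquad\frac{\gamma\ln M}{14\pi}\,\frac{(\pi R^2)^2}L=\frac{\mathcal E}{\pi^2},\qquad\frac{14\sigma M}{5R}=\frac74\mathcal E.\tag{31}$$

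Take $u=\omega(X(z)-\rho)$, with $X=RY(z/L)$ and the wall profile of (8). Its norm is $M[1-O(1/R)]$. A dilation restores the norm $M$ and changes $F$ by a factor $1+o(1)$. The local energy is at most

$$(\sigma+2\delta)\int2\pi X(1+X'^2)\,dz\simeq\tfrac32(1+2\delta/\sigma)\,\mathcal E.$$

For the dipolar energy we use

$$\partial_z\tilde n=2\pi X'\int_0^X(\omega^2)'(X-\rho)\,J_0(k\rho)\,\rho\,d\rho.$$

The Bessel function obeys $|J_0(y)|\le\min\{1,y^{-1/2}\}$, so $|\partial_z\tilde n|\le2\pi|X'|\min\{X,\sqrt{X/k}\}$. In (25), use the first bound for $k<1/R$ and the second for $k>1/R$. By (30) and (31),

$$\gamma D\le\frac{\gamma\ln(L/R)}{2\pi}\frac{(\pi R^2)^2}L\frac{\pi^2}4+O\Big(\frac{R^4}L\Big)\simeq\frac{\mathcal E}4.$$

Since $\delta$ is arbitrary, $\limsup f/\mathcal E\le7/4$.

*Result B: lower bound and shape.* Consider any sequence of states with $M\to\infty$ and $\limsup F/\mathcal E\le7/4$. Apply (18) with $r_1=R\ln M$ and $r_2=L/\ln^2M$.

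We now measure $z$ in units of $L$, line densities in units of $\pi R^2$, and energies in units of $\mathcal E$. The functional $\mathcal G$ keeps the form (17), with $\kappa\to\pi^{-2}$ and $\ell=1/(2\ln^2M)$. The total norm becomes $5/4$, and the error term in (18) becomes $8/(\sigma\ln M)$. The selected window therefore satisfies $\limsup\mathcal G/m\le7/5$.

By (7) and concavity, the rescaled $W$ is bounded below by

$$w(t)=\vartheta\min\{\sqrt t,\ t\ln M\},$$

for some $\vartheta\to1$. With this $w$ we have $s=\vartheta\ln M$, and both $\tau$ and $\epsilon$ in (23) tend to zero.

By (24), $\nu$ is bounded, so along a subsequence $\nu\to\nu_*$ and $m\to m_*\le5/4$. Fatou's lemma gives

$$\liminf I_\epsilon(\nu)\ge4\int_0^\infty(\sqrt t-\nu_*t)_+^{1/2}dt=\frac\pi2\nu_*^{-5/2}.$$

In view of (24), this excludes $\nu_*=0$ and $m_*=0$, and it yields

$$\frac75\ge\liminf\frac{\mathcal G}m\ge\nu_*+\frac{\nu_*^{-5/2}}{2m_*}\ge\nu_*+\frac25\nu_*^{-5/2}\ge\frac75.\tag{32}$$

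Equality holds throughout. Together with (18) and the trial state, this proves (14). It also forces $\nu\to1$, $m\to5/4$ and $\mathcal G\to7/4$.

From $\nu=w(H)/H\to1$ we get $\max\mu\to1$. Shift the maximum of $\mu$ to the origin. By (22), $\mu'$ is bounded in $L^2$ and $\|\lambda-\mu\|_2\to0$. A subsequence of $\mu$ thus converges locally uniformly to some $P_*\in H^1$, with $0\le P_*\le P_*(0)=1$ and $\int P_*\le5/4$. Lower semicontinuity in (24) gives

$$\frac12\ge\int\Big[\frac{P_*'^2}{\pi^2}+\sqrt{P_*}-P_*\Big]d\zeta\ge\frac2\pi\int|P_*'|\big(\sqrt{P_*}-P_*\big)^{1/2}d\zeta\ge\frac4\pi\int_0^1(\sqrt t-t)^{1/2}dt=\frac12.$$

Equality requires $P_*$ to be monotone on each side of the origin and to solve the differential equation in (30). Hence $P_*$ is $Y^2$, possibly with a flat segment of height $1$ inserted at its maximum. Such a segment would make $\int P_*$ exceed $5/4$, so $P_*=Y^2$.

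The rescaled $\rho_{\rm 1D}$ is at least $\lambda$ and has the same integral as $Y^2$. Therefore

$$\int|\rho_{\rm 1D}-Y^2|\,d\zeta=2\int(Y^2-\rho_{\rm 1D})_+\,d\zeta\le2\int_{-1}^1|Y^2-\lambda|\,d\zeta\to0.$$

Every subsequence has a further subsequence with this property, which proves (16).

The statement about the density follows from $\int nh(n)\le F=o(M)$ in the units of (3).

For the statement about the cylinder, note that the argument leading to (32) gives $\mathcal G/m\ge7/5-o(1)$ uniformly over all windows. By (21), the mean of $\mathcal G/m$ under the probability measure proportional to $m_{r,\mathbf c}\,d\Omega$ is at most $7/5+o(1)$. Under this measure $\ln r$ is uniformly distributed, so the event $r\le RM^\delta$ has probability bounded away from zero. The window can therefore be selected within that event. Since $m\to5/4$, it contains all but a vanishing fraction of the atoms. This completes the proof of Result B.

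*Dynamics.* Result B applies to complex wave functions and involves only their norm and energy. Consider solutions of the time-dependent GP equation that conserve both, with initial states satisfying the energy condition of Result B. Applying the result at an arbitrary sequence of times shows that (16) holds uniformly for all times, with a time-dependent shift. By Galilean invariance, the same is true of a droplet moving at any constant velocity.

## 4. Summary

We obtained the binding threshold of a dipolar droplet near $a=a_{\rm dd}$, and the energy and axial profile of a large droplet, directly from the 3D GP functional. The derivation covers both three-body and LHY stabilization.

The two parameter domains have different laws. Near $a=a_{\rm dd}$, the critical number is given by (11) or (12), with a constant fixed by the two-dimensional problem (5). At fixed $a<a_{\rm dd}$ and large $N$, the droplet is a single needle of density $n_0$. Its length grows as $N^{3/7}(\ln N)^{2/7}$, and the radius defined by its cross-sectional area grows as $N^{2/7}(\ln N)^{-1/7}$. Along the axis, this radius follows the cycloid (15) for all interaction strengths.

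A Gaussian ansatz misses even the leading term of the large-$N$ energy. Every Gaussian obeys $(\int n^2)^2=(3\sqrt3/8)M\int n^3$. For $p=3$ it therefore recovers at most $3\sqrt3/8\approx65\%$ of the bulk binding energy $e_0N$.

These laws are asymptotic statements about the mean-field model. We expect their corrections to decay only logarithmically, so they do not replace numerical solution for a few thousand atoms. We have not proved uniqueness or axial symmetry of the ground state, and we have not treated collisions. The growth of $N_c$ and the profile (16) could be examined by tuning $a$ with a Feshbach resonance and imaging the axial density.
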